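\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\diff}{\mathrm d}
\newcommand{\I}{\mathrm I}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Elliptic surfaces and non-Kähler manifolds\\ with trivial canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fine and Panov that there is a closed simply-connected symplectic 6-manifold with $c_1=0$ and no compatible Kähler structure. The example is a small resolution of the fibre product of a rational elliptic surface with itself, twisted by a diffeomorphism of the base. It has $b_3=0$, essentially because $\sqrt2$ is irrational. We also reprove their result that $2(S^3\times S^3)\#(S^2\times S^4)$ has infinitely many complex structures with trivial canonical bundle, using torus bundles over a single K3 orbifold.
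\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The purpose of this article is to give simpler proofs of the two six-dimensional existence theorems of Fine and Panov \cite{FP}. The first says that there is a closed simply-connected symplectic 6-manifold with $c_1=0$ and $b_3=0$. Such a manifold has no Kähler structure with $c_1=0$, and in particular none compatible with its symplectic form. The second says that $2(S^3\times S^3)\#(S^2\times S^4)$ carries infinitely many complex structures with holomorphically trivial canonical bundle.

Our examples come from elliptic surfaces, where those of \cite{FP} come from hyperbolic geometry. The two proofs are independent of each other and use no result of \cite{FP}. We do not revisit the hyperbolic constructions themselves, or the higher-dimensional manifolds of Reznikov also discussed there. We first review earlier work and then outline the proofs.

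\subsection{Earlier symplectic examples}

Smith--Thomas--Yau \cite{STY} produced candidates for non-Kähler simply-connected symplectic 6-manifolds with $c_1=0$, and asked whether $b_3$ can vanish. Fine and Panov showed that it can. They take the twistor space of the Davis hyperbolic 4-manifold and divide by an involution. They then resolve 122 singular spheres, which requires an interpolation between two almost complex structures and their volume forms. Their sequel \cite{FP2} obtains infinitely many examples from other hyperbolic orbifolds.

Akhmedov \cite{Akh} gave a short construction of a simply-connected example with $c_1=0$ by symplectic sum, but that example is not shown to be non-Kähler. Bazzoni--Fernández--Muñoz \cite{BFM} found a simply-connected symplectic 6-manifold with no Kähler structure, without the requirement $c_1=0$.

\subsection{Twisting a fibre product}

Fibre products of rational elliptic surfaces were introduced as a source of Calabi--Yau threefolds by Schoen \cite{Sch1}, and have since been used in symplectic surgery \cite{ST}. The work closest to ours is Schoen's later article \cite{Sch2}; see also Cynk--van Straten \cite{CvS}. Schoen shows that a resolved fibre product of two semi-stable elliptic surfaces over $\P^1$ has $b_3=0$ exactly when the surfaces have the same four singular values and are not isogenous. Over $\C$ this never happens. It does happen in certain positive characteristics, where an exceptional Möbius transformation matches up the singular values.

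Our observation is that in symplectic geometry a \emph{diffeomorphism} of the base can do the matching. In \S\ref{symplectic} we take a rational elliptic surface $E$ with four singular fibres and exchange two of its singular values by a half-twist. This reproduces the configuration of fibres in Schoen's example in characteristic~3 \cite[Table 7.1]{Sch2}. The resolved fibre product $X$ lies in a blow-up of $E\times E$, and its symplectic form is the restriction of a Kähler form. So $c_1=0$ follows from adjunction, and no orbifolds or gluing of geometric structures are needed. Simple connectivity comes from two copies of $E$ inside $X$. We obtain $b_3=0$ from the Euler characteristic and an upper bound on $b_2$, without appeal to Schoen's formula.

\subsection{Torus bundles over a K3 orbifold}

Goldstein--Prokushkin \cite{GP} constructed threefolds with trivial canonical bundle as torus bundles over K3 surfaces. Fino--Grantcharov--Vezzoni \cite{FGV} extended this to K3 orbifolds, and Fino--Grantcharov--Medel \cite{FGM} obtained in this way complex structures on $(r+1)(S^3\times S^3)\#r(S^2\times S^4)$ for $5\le r\le22$. The case $r=1$ calls for an orbifold with $b_2=3$. One was used by Cañas--Muñoz--Schütt--Tralle \cite{CMST} to construct a null Sasakian structure on $2(S^2\times S^3)$.

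In \S\ref{complex} we combine their orbifold with the construction of \cite{GP}, letting the curvature have a $(2,0)$-part and choosing the modulus of the fibre to cancel the $(0,2)$-part. The total space needs no resolution, so its homology can be read off from one homotopy sequence. The fibres distinguish the complex structures. This replaces the hyperbolic knots, the homology computation for the resolution and the use of Mostow rigidity in \cite{FP}.

\section{A symplectic example}\label{symplectic}

In this section we prove the following result.

\begin{theorem}\label{main}
There is a closed simply-connected symplectic 6-manifold $X$ with $c_1=0$ in $H^2(X,\Z)$ and $b_3=0$. It admits no Kähler structure with $c_1=0$, and hence no complex structure compatible with its symplectic form.
\end{theorem}

\subsection{The elliptic surface and its twist}

Consider the pencil of curves of bidegree $(2,2)$ on $\P^1\times\P^1$ given by
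\[
(x^2-1)(y^2-1)=t\,xy,\qquad t\in\P^1 .
\]
Blowing up its eight simple base points gives an elliptic surface $f\colon E\to\P^1$, one of those classified by Beauville \cite{Bea}. The surface $E$ is simply connected, $b_2(E)=10$, and $c_1(E)$ is the class of a fibre. The exceptional curves are sections. Fix one of them, $s\colon\P^1\to E$.

Recall that a fibre has type $\I_n$ if it is a reduced cycle of $n$ rational curves; it then has $n$ nodes and Euler characteristic $n$. The fibres over $0$ and $\infty$ have type $\I_4$. Away from these, the critical points of $f=(x-x^{-1})(y-y^{-1})$ are given by $x^2=y^2=-1$ and lie over $t=\pm4$. For these values the equation becomes $(xy\mp1)^2=(x\pm y)^2$, so the fibres have type $\I_2$. Put
\[
\Delta=\{0,4,-4,\infty\},\qquad B=\P^1\setminus\Delta,\qquad E^\circ=f^{-1}(B).
\]

\begin{lemma}\label{rank one}
The restriction $H^2(E,\Q)\to H^2(E^\circ,\Q)$ has rank at most one.
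\end{lemma}

\begin{proof}
Eight components of singular fibres miss the section. They form disjoint chains of $(-2)$-curves, so their intersection matrix is negative definite. The fibre class is non-zero and orthogonal to them. This gives nine independent classes in the kernel, and $b_2(E)=10$.
\end{proof}

Choose a smooth function $\beta$ with $\beta(r)=\pi$ for $r\le3$ and $\beta(r)=0$ for $r\geq5$. Define an orientation-preserving diffeomorphism $\varphi$ of $\P^1$ by
\[
\varphi(2+re^{i\theta})=2+re^{i(\theta+\beta(r))}.
\]
It exchanges $0$ and $4$, fixes $-4$ and $\infty$, and is holomorphic on a $\varphi$-invariant open neighbourhood $U$ of $\Delta$. We now have two fibrations of $E$, namely $f_1=f$ and $f_2=\varphi\circ f$, with sections $s_1=s$ and $s_2=s\circ\varphi^{-1}$. Both are holomorphic over $U$, and their singular fibres are as follows.
\[
\begin{array}{c|cccc}
 & 0 & 4 & -4 & \infty\\ \hline
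f_1 & \I_4 & \I_2 & \I_2 & \I_4\\
f_2 & \I_2 & \I_4 & \I_2 & \I_4
\end{array}
\]
Let $T_i$ be the fibre of $f_i$ over a base point of $B$. The monodromy action of $\pi_1(B)$ on $V_i=H^1(T_i,\Q)$ preserves the intersection form.

\begin{lemma}\label{no invariants}
There is no non-zero $\pi_1(B)$-invariant element in $V_1\otimes V_2$.
\end{lemma}

\begin{proof}
By the Picard--Lefschetz formula, with a suitable sign convention, a loop around a fibre of type $\I_n$ acts by
\[
v\mapsto v+n\langle v,\delta\rangle\delta
\]
for some $\delta\neq0$. The only line preserved by this map is $\Q\delta$. Choose loops around the four points of $\Delta$ whose product is trivial. If $V_1$ had an invariant line $\Q\delta$, this product would act by $v\mapsto v+m\langle v,\delta\rangle\delta$ with $m>0$, which is absurd. So $V_1$ is irreducible.

A non-zero invariant of $V_1\otimes V_2\cong\Hom(V_1,V_2)$ is therefore an equivariant isomorphism $A\colon V_1\to V_2$. Since these spaces are two-dimensional, $\langle Av,Aw\rangle=\lambda\langle v,w\rangle$ for some $\lambda\in\Q^*$. For a loop around a point where the fibres have types $\I_{n_1}$ and $\I_{n_2}$, equivariance says that
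\[
n_1\langle v,\delta_1\rangle A\delta_1=n_2\langle Av,\delta_2\rangle\delta_2\quad\text{for all }v\in V_1.
\]
Hence $A\delta_1=c\,\delta_2$ for some $c\in\Q^*$, and substituting gives $\lambda=c^2n_1/n_2$. The point $\infty$ shows that $\lambda$ is a rational square, and the point $0$ shows that it is twice a rational square. This is impossible.
\end{proof}

\subsection{The fibre product and its resolution}

Let
\[
Y=\{(q_1,q_2)\in E\times E: f_1(q_1)=f_2(q_2)\}.
\]
Over $U$ this is a complex hypersurface. The map $(f_1,f_2)$ is transverse to the diagonal except where $q_1$ and $q_2$ are both nodes of their fibres. At such a point there are local holomorphic coordinates in which $f_1=xy$ and $f_2=zw$, so $Y$ has an ordinary double point $xy=zw$. By the table, the number of double points is
\[
4\cdot2+2\cdot4+2\cdot2+4\cdot4=36.
\]

All of them can be resolved by one blow-up, because each singular fibre is a cycle of even length. For $p\in\Delta$, let $A_{i,p}$ be the union of alternate components of $f_i^{-1}(p)$. It is a smooth curve containing exactly one branch at each node. So
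\[
\Sigma=\bigsqcup_{p\in\Delta}A_{1,p}\times A_{2,p}
\]
is a smooth complex surface in $E\times E$, which lies in $Y$ and passes through every double point. Let $W$ be the blow-up of $E\times E$ along $\Sigma$. It is a smooth projective fourfold. We define $X\subset W$ to be the closure of $Y\setminus\Sigma$.

Write $g\colon W\to\P^1$ for the holomorphic map induced by $f_1$ on the first factor, and put $X^\circ=X\cap g^{-1}(B)$. Then $X^\circ$ is a bundle over $B$ with fibre $T_1\times T_2$. It is dense in $X$, so $X$ is connected.

\begin{lemma}\label{resolution}
The set $X$ is the transverse zero locus of a smooth section of a line bundle $L\to W$ with $c_1(L)=c_1(W)$. The section is holomorphic near the part of $X$ lying over $U$. The map $X\to Y$ is a diffeomorphism away from the double points, and the preimage of each double point is a copy of $\P^1$.
\end{lemma}

\begin{proof}
The diagonal of $\P^1\times\P^1$ is cut out by a holomorphic section of $\mathcal O(1,1)$. Pull this back to $W$ by $(f_1,f_2)$. Near the exceptional divisor $D$ the result is holomorphic, and it vanishes on $D$. Dividing by the equation of $D$ gives a section of
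\[
L=(f_1,f_2)^*\mathcal O(1,1)\otimes\mathcal O(-D).
\]
Both $f_1$ and $f_2$ pull back the class of a point to $c_1(E)$. So $c_1(L)=c_1(E\times E)-[D]$, which is $c_1(W)$ because $\Sigma$ has codimension two.

Away from $D$ the section cuts out $Y\setminus\Sigma$ transversely. Near a double point we may assume that $\Sigma=\{x=z=0\}$. In the chart $z=ux$ of the blow-up we have $xy-zw=x(y-uw)$, so the section is $y-uw$. The other chart is similar. Thus the section vanishes transversely along $X$, and the double point is replaced by the $\P^1$ with coordinate $u$. Near any other point of $\Sigma$ there are coordinates with $Y=\{x=0\}$ and $\Sigma=\{x=z=0\}$. In the chart $x=uz$ the section is $u$, and in the other chart it has no zeros. So here too it vanishes transversely along $X$, and $X\to Y$ is an isomorphism.
\end{proof}

\subsection{The symplectic form}

We use Thurston's device \cite{Thu} of adding a large form from the base. Let $\eta$ be a Kähler form on $W$ and $\sigma$ a Kähler form on $\P^1$. For every $K\geq0$, the form $\omega_K=\eta+Kg^*\sigma$ is Kähler on $W$.

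\begin{proposition}\label{form}
For large $K$, the restriction of $\omega_K$ to $X$ is symplectic and has $c_1=0$.
\end{proposition}

\begin{proof}
Over $U$, the manifold $X$ is a complex submanifold of $W$, so $\omega_K$ is non-degenerate on it for every $K$. Over the compact set $\P^1\setminus U$, the map $g|_X$ is a submersion whose fibres are complex surfaces in $W$. So there $\eta^2\wedge g^*\sigma$ restricts to a nowhere-zero 6-form on $X$. It follows that
\[
\omega_K^3=\eta^3+3K\,\eta^2\wedge g^*\sigma
\]
is nowhere zero on this compact part of $X$ once $K$ is large.

Now $TW|_X=TX\oplus\nu$, where $\nu$ is the symplectic normal bundle. The derivative of the section in Lemma \ref{resolution} identifies $\nu$ with $L|_X$ as a real plane bundle. It preserves orientations over $U$, where it is complex linear, and hence everywhere, since $X$ is connected. Therefore $c_1(X)=(c_1(W)-c_1(L))|_X=0$.
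\end{proof}

\subsection{Simple connectivity and non-Kählerity}

The sections give two embeddings of $E$ in $Y$,
\[
j_1(q)=\bigl(q,\,s_2(f_1(q))\bigr),\qquad j_2(q)=\bigl(s_1(f_2(q)),\,q\bigr).
\]
A section passes through no node, so these embeddings miss the double points. We regard them as maps $E\to X$.

\begin{lemma}\label{pi1}
The manifold $X$ is simply connected.
\end{lemma}

\begin{proof}
The complement of $X^\circ$ has real codimension two, so $\pi_1(X^\circ)\to\pi_1(X)$ is onto. The group $\pi_1(X^\circ)$ is generated by loops in $T_1$, in $T_2$ and in the section $(s_1,s_2)$. Each such loop lies in $j_1(E)$ or $j_2(E)$, and $E$ is simply connected.
\end{proof}

\begin{lemma}\label{b2}
We have $b_2(X)\le35$.
\end{lemma}

\begin{proof}
We use rational coefficients, and bound the kernel and the image of the restriction $H^2(X)\to H^2(X^\circ)$.

By duality, $H^2(X,X^\circ)\cong H_4(X\setminus X^\circ)$. So the kernel is spanned by the classes of the irreducible components of the four singular fibres of $X$. A product of fibres of types $\I_{n_1}$ and $\I_{n_2}$ has $n_1n_2$ components, and the resolution adds only curves, so there are 36 components in all. The four fibres are homologous, which gives three independent relations. Hence the kernel has dimension at most 33.

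Since $B$ is homotopy equivalent to a graph, the Serre spectral sequence of $X^\circ\to B$ reduces in degree two to the exact sequence
\[
0\to H^1(B,V_1\oplus V_2)\to H^2(X^\circ)\to H^2(T_1\times T_2)^{\pi_1(B)}\to0 .
\]
By the Künneth formula and Lemma \ref{no invariants}, the last term is $H^2(T_1)\oplus H^2(T_2)$. Compare this with the sum of the corresponding sequences for $f_1,f_2\colon E^\circ\to B$. The five lemma shows that every class on $X^\circ$ has the form
\[
a=\pr_1^*a_1+\pr_2^*a_2,\qquad a_1,a_2\in H^2(E^\circ).
\]
On $E^\circ$, the map $\pr_k\circ j_i$ is the identity if $k=i$, and otherwise factors through $B$. As $H^2(B)=0$, we get $a_i=j_i^*a$. So if $a$ extends to $X$, then each $a_i$ extends to $E$. By Lemma \ref{rank one}, the image has dimension at most two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{form} and Lemma \ref{pi1}, $X$ is symplectic and simply connected, with $c_1=0$.

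The smooth fibres of $Y$ are tori, and the Euler characteristics of its four singular fibres add up to 36. Replacing each of the 36 double points by a sphere gives $\chi(X)=72$. Poincaré duality and Lemma \ref{b2} now give
\[
b_3(X)=2+2b_2(X)-\chi(X)\le2+70-72=0 .
\]

Suppose that $X$ had a Kähler structure with $c_1=0$. Since $b_1=0$ we would have $H^1(X,\mathcal O)=0$, so the canonical bundle would be holomorphically trivial. A holomorphic volume form $\Psi$ is closed and has $\int\Psi\wedge\overline\Psi\neq0$, which contradicts $b_3=0$.
\end{proof}

\section{Complex examples}\label{complex}

We now turn to the second result.

\begin{theorem}\label{complex theorem}
The manifold $2(S^3\times S^3)\#(S^2\times S^4)$ has infinitely many pairwise non-biholomorphic complex structures with holomorphically trivial canonical bundle. None of them is Kähler.
\end{theorem}

\subsection{The K3 orbifold}

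There is an elliptic K3 surface with a section whose singular fibres are one of type $\I_{19}$ and five of type $\I_1$. This is due to Miranda--Persson \cite{MP}; Shioda \cite{Shi} gives an equation. As in \cite{CMST}, take the section together with 18 consecutive components of the $\I_{19}$ fibre, starting with the one that meets the section. These form a chain of nineteen $(-2)$-curves. Contracting it gives a compact complex orbifold $N$ with one singular point, modelled on $\C^2/\Z_{20}$ with $\Z_{20}\subset\SU(2)$.

Write $M$ for the smooth locus of $N$, and $\Lambda=S^3/\Z_{20}\subset M$ for the link of the singular point. Forms on $N$ are understood in the orbifold sense. Their de Rham cohomology in degree two is $H^2(N,\R)\cong H^2(M,\R)$, since $\Lambda$ is a rational homology sphere. The holomorphic 2-form of the K3 surface gives a nowhere-zero holomorphic 2-form $\Omega$ on $N$.

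\begin{lemma}\label{orbifold}
The manifold $M$ is simply connected and $H_2(M,\Z)\cong\Z^3$. There is a basis $h,u,v$ of $H^2(M,\Z)$ such that $h$ restricts to a generator of $H^2(\Lambda,\Z)\cong\Z_{20}$, while $u$ and $v$ restrict to zero. Moreover $h$ is represented by a closed real $(1,1)$-form $\omega$ on $N$.
\end{lemma}

\begin{proof}
The section is an end of the chain, so its meridian $\mu$ generates $\pi_1(\Lambda)$. A K3 surface is simply connected, so by van Kampen's theorem $\mu$ normally generates $\pi_1(M)$. A fibre of type $\I_1$ is an immersed sphere which meets the chain once, transversely, in the section. So $\mu$ is null-homotopic in $M$, and $\pi_1(M)=1$.

As $M$ is the interior of a compact simply-connected 4-manifold with connected boundary, duality shows that $H_3(M,\Z)=0$ and that $H_2(M,\Z)$ is free. Its rank is three, because $\chi(M)=24-20=4$.

A smooth fibre meets $\Lambda$ in $\mu$, so its dual class in $H^2(M,\Z)$ restricts to a generator of $H^2(\Lambda,\Z)$. This class is a multiple of a primitive class $h$, which then also restricts to a generator. Complete $h$ to a basis, and subtract multiples of $h$ from the other two elements to make them vanish on $\Lambda$. Finally, the fibre defines a holomorphic orbifold line bundle on $N$, and we take $\omega$ to be the appropriate multiple of its curvature form.
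\end{proof}

We have $\omega\wedge\Omega=0=\Omega\wedge\Omega$, $\int\Omega\wedge\overline\Omega>0$ and $[\omega]\neq0$. So the classes of $\omega$, $\re\Omega$ and $\im\Omega$ are independent, and form a basis of $H^2(M,\R)$. Thus $u$ and $v$ are represented by forms
\[
\alpha_u=a\,\omega+\re(b\,\Omega),\qquad \alpha_v=a'\omega+\re(b'\Omega),
\]
where $a,a'\in\R$ and where $b,b'\in\C$ are independent over $\R$. The number $\tau=-\overline{b'}/\overline b$ is not real, and after changing the sign of $v$ if necessary we have $\im\tau>0$. It is chosen so that
\begin{equation}\label{type}
\alpha_v+\tau\alpha_u\ \text{ has no }(0,2)\text{-part.}
\end{equation}

\subsection{The torus bundles}

For an integer $n\geq1$, let $Q_n\to M$ be the principal $T^2$-bundle with Euler classes
\[
e_1=h+nv,\qquad e_2=u.
\]
Every circle bundle over $\Lambda$ is associated to a character of $\Z_{20}$, and the character is faithful when the Euler class generates $H^2(\Lambda,\Z)$. So near the singular point $Q_n$ has the form $((B^4\setminus0)\times T^2)/\Z_{20}$, where $\Z_{20}$ acts freely on $T^2$ by translations. Filling in with $(B^4\times T^2)/\Z_{20}$ gives a closed smooth 6-manifold $P_n$. It is a principal orbifold bundle $\rho\colon P_n\to N$, and $P_n\setminus Q_n$ is a single 2-torus.

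The next lemma is the construction of \cite{GP}, carried out over $N$.

\begin{lemma}\label{volume form}
The manifold $P_n$ has a complex structure with trivial canonical bundle, for which $\rho$ is holomorphic and the fibres over $M$ are isomorphic to $\C/(\Z+n\tau\Z)$.
\end{lemma}

\begin{proof}
Choose a connection $(\theta_1,\theta_2)$, normalised to have period one on the two circle factors. After adding 1-forms pulled back from $N$, we may assume that its curvature consists of our chosen representatives of $e_1$ and $e_2$:
\[
\diff\theta_1=\rho^*(\omega+n\alpha_v),\qquad \diff\theta_2=\rho^*\alpha_u .
\]
Put $\theta=\theta_1+n\tau\theta_2$. Define an almost complex structure by declaring $\theta$ and the pull-backs of $(1,0)$-forms from the charts of $N$ to have type $(1,0)$. By \eqref{type}, the form $\diff\theta=\rho^*\bigl(\omega+n(\alpha_v+\tau\alpha_u)\bigr)$ has no $(0,2)$-part. So the structure is integrable, by the Newlander--Nirenberg theorem. For the same reason the nowhere-zero $(3,0)$-form $\Psi=\rho^*\Omega\wedge\theta$ is closed, and hence holomorphic. On a fibre over $M$, the form $\theta$ is holomorphic with periods $1$ and $n\tau$.
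\end{proof}

\subsection{Diffeomorphism type}

We use Wall's classification \cite{Wall}. A closed, oriented, simply-connected, spin 6-manifold with torsion-free homology is determined up to diffeomorphism by $b_3$ and by the group $H^2$, together with the trilinear cup product on $H^2$ and the linear form on $H^2$ given by $p_1$.

\begin{proposition}\label{diffeo}
Each $P_n$ is diffeomorphic to $2(S^3\times S^3)\#(S^2\times S^4)$.
\end{proposition}

\begin{proof}
The complement of $Q_n$ has codimension four, so $P_n$ and $Q_n$ have the same $\pi_1$ and $\pi_2$. By Lemma \ref{orbifold} and the Hurewicz theorem, the homotopy sequence of $Q_n\to M$ reads
\[
0\to\pi_2(Q_n)\to H_2(M,\Z)\xrightarrow{(e_1,e_2)}\Z^2\to\pi_1(Q_n)\to0 .
\]
The middle map is onto, because $e_1,e_2,v$ is a basis of $H^2(M,\Z)$. So $P_n$ is simply connected, and $H_2(P_n,\Z)\cong\Z$ injects into $H_2(M,\Z)$. By duality all the homology of $P_n$ is torsion-free. The torus action gives a nowhere-zero vector field, so $\chi=0$ and $b_3=4$. The manifold is spin since $c_1=0$.

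The injectivity on $H_2$ shows that every class in $H^2(P_n,\R)$ is represented by a form pulled back from $N$. So is $p_1$, since $TP_n\cong\rho^*TN\oplus\R^2$. As $N$ has real dimension four, both the trilinear form and the linear form on $H^2$ vanish. These are the invariants of $2(S^3\times S^3)\#(S^2\times S^4)$.
\end{proof}

\subsection{Recovering the fibre from the threefold}

\begin{lemma}\label{recover}
If $P_n$ and $P_m$ are biholomorphic, then $\C/(\Z+n\tau\Z)\cong\C/(\Z+m\tau\Z)$.
\end{lemma}

\begin{proof}
Let $\xi_0$ be the vertical $(1,0)$-vector field with $\theta(\xi_0)=1$. It is holomorphic, because $\iota_{\xi_0}\Psi=\rho^*\Omega$, and its complex orbits are the fibres of $\rho$. We claim that every holomorphic vector field $\xi$ on $P_n$ is a constant multiple of $\xi_0$.

Over a chart of $N$ with coordinates $z,w$, the holomorphic 1-form $\iota_\xi\rho^*\Omega$ is a combination of $\diff z$ and $\diff w$. Its coefficients are holomorphic, hence constant on the compact fibres. So it is the pull-back of a holomorphic 1-form $\gamma$ on $N$. By Stokes' theorem $\int_N\diff\gamma\wedge\diff\overline\gamma=0$, so $\gamma$ is closed. Since $b_1(N)=0$, it is the differential of a holomorphic function, and therefore vanishes. Thus $\xi$ is vertical. It is then the product of $\xi_0$ with a holomorphic function, which must be constant.

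It follows that a biholomorphism $P_n\to P_m$ takes fibres to fibres. All but one of the fibres on each side are described by Lemma \ref{volume form}, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex theorem}]
By Lemma \ref{volume form} and Proposition \ref{diffeo}, each $P_n$ gives a complex structure with trivial canonical bundle on the required manifold. The $j$-invariant of $\C/(\Z+n\tau\Z)$ tends to infinity with $n$, so Lemma \ref{recover} shows that infinitely many of these structures are distinct. None is Kähler, since every class in $H^2$ has cube zero.
\end{proof}

\section{Concluding remarks}

The twist $\varphi$ enters the topology of \S\ref{symplectic} through Lemma \ref{no invariants}. Without it, $V_1\otimes V_2$ has an invariant line, and the construction gives one of Schoen's projective Calabi--Yau threefolds.

On the other hand, the proof of Theorem \ref{main} applies unchanged to any diffeomorphism of $\P^1$ which agrees with $\varphi$ near $\Delta$. These fall into infinitely many isotopy classes relative to $\Delta$, and each gives a simply-connected symplectic manifold with $c_1=0$, $b_2=35$ and $b_3=0$.

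\begin{question}
How many diffeomorphism types arise in this way? Does any of them admit a Kähler structure with $c_1\neq0$?
\end{question}

The second part is also left open in \cite{FP} for the example constructed there.

\end{document}
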